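\documentclass[10pt,a4paper]{article}
\usepackage[scale=0.72]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{prethm}{Theorem}
\renewcommand{\theprethm}{\Alph{prethm}}
\newtheorem{precor}[prethm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{const}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hideg}{deg_{hi}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Cl}{\mathbb C\mathrm l}
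\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Sb}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\gr}{\mathbin{\widehat\otimes}}

\title{\Large\textbf{Scalar curvature rigidity and torsion\\ in the higher mapping degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tony proved scalar curvature rigidity for area non-increasing spin maps $f\colon M\to N$ to closed manifolds with non-negative curvature operator under the condition $\chi(N)\cdot\hideg(f)\neq0$, where $\hideg(f)$ is the higher mapping degree in Real K-theory. We show that $\hideg(f)\neq 0$ suffices, even if this class is torsion, whenever each de Rham factor of the universal cover of $N$ is a symmetric space, a convex hypersurface, a surface, or of dimension divisible by four. This covers all locally symmetric targets, and the projection $S^{2n}\times\Sigma\to S^{2n}$ for an exotic sphere $\Sigma$ with non-zero Hitchin invariant. For every target with $\chi(N)\neq0$, the factor $\chi(N)$ can be replaced by $\gcd(2,\chi(N))$. The proof uses a Mishchenko-type bundle that detects all Real K-homology classes of a simply connected compact Lie group, and a Dirac operator on a principal bundle over $M$ whose vertical part is computed by Lie algebra cohomology.
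\end{abstract}

{\footnotesize\noindent\textbf{\textit{Keywords---}} scalar curvature rigidity, higher index theory, Real K-theory, symmetric spaces}

\section{Introduction and main results}

By a theorem of Llarull \cite{Lla98}, a closed spin manifold whose scalar curvature exceeds that of the unit sphere admits no area non-increasing map of non-zero degree to that sphere. Goette and Semmelmann \cite{GS02} replaced the sphere by any closed oriented manifold $N$ with non-negative curvature operator and $\chi(N)\ne0$, and allowed the domain to have larger dimension. Tony \cite[Theorem A]{Ton24} weakened their topological hypothesis on a spin map $f\colon M^{n+k}\to N^n$ to
\begin{equation}\label{eq:tony}
 \chi(N)\cdot\hideg(f)\neq0\in\KO_k(C^*\pi_1(M)).
\end{equation}
Here \emph{spin} means $w_i(TM)=f^*w_i(TN)$ for $i=1,2$, and the \emph{higher degree} $\hideg(f)$ is the index of the Dirac operator of a regular fiber, twisted by the Mishchenko bundle of $M$. Under the same hypothesis, Riedler and Tony \cite{RT26} showed that the Riemannian submersions arising in the equality case are locally projections of Riemannian products.

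The factor $\chi(N)$ in \eqref{eq:tony} causes two losses. First, it vanishes for many targets. For $k=0$ this has been repaired for strictly convex hypersurfaces by Li, Su and Wang \cite{LSW24}, for products involving them by Lockman and Zeidler \cite{LZ26} and by Frenck, Schick and Sch\"onlinner \cite{FSS26}, for semisimple Lie groups by Sun and Sun \cite{SS26}, and for all compact symmetric spaces by Cecchini, Lockman, Tony and Zeidler \cite{CLTZ26}. Second, multiplication by $\chi(N)$ destroys torsion. For instance, if $\Sigma$ is an exotic sphere with non-zero Hitchin invariant, then \eqref{eq:tony} fails for $S^{2n}\times\Sigma\to S^{2n}$ \cite[Remark 5.11]{Ton24}. The arguments for $k=0$ take place in complex K-theory or rational cohomology, where this invariant is invisible.

In this article we address both losses at once. Let $N$ be closed with non-negative curvature operator. Its universal cover splits isometrically as $\R^l\times N_0$ with $N_0$ compact. We call an irreducible de Rham factor of $N_0$ an \emph{exceptional factor of $N$} if it is not a symmetric space, not a surface, and not isometric to a closed convex hypersurface of Euclidean space. Let $\eta\in\KO_1(\R)\cong\Z/2$ be the generator.

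\begin{prethm}\label{ThmA}
Let $f\colon M\to N$ be a smooth area non-increasing spin map between closed connected Riemannian manifolds of dimension $n+k$ and $n$, where $N$ has non-negative curvature operator. Assume one of the following.
\begin{enumerate}[label=\upshape(T\arabic*)]
\item $\hideg(f)\neq0$, and either every exceptional factor has dimension divisible by four or $\chi(N)$ is odd.
\item The image of $\hideg(f)$ in complex K-theory is non-zero, and every exceptional factor has even dimension.
\item $\eta^j\hideg(f)\neq0$, where $j\ge1$ exceptional factors have dimension $1$ modulo $4$ and all others have dimension divisible by four.
\end{enumerate}
Then $\scal_M\ge\scal_N\circ f$ implies $\scal_M=\scal_N\circ f$. Suppose in addition that $\scal_{N_0}>2\Ric_{N_0}>0$, or that $f$ is distance non-increasing and $\Ric_{N_0}>0$. Then $\scal_M\ge\scal_N\circ f$ implies that the universal cover of $M$ is a Riemannian product of $N_0$ and a Ricci flat manifold, and that the $N_0$-component of the lift of $f$ is the projection. In particular, $f$ is a Riemannian submersion if $l=0$.
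\end{prethm}

For a locally symmetric target there are no exceptional factors, so the only topological hypothesis is $\hideg(f)\ne0$. If $\chi(N)\neq0$, all factors have even dimension. Since complexification followed by realification is multiplication by two, (T1) or (T2) then holds as soon as
\[
 \gcd(2,\chi(N))\cdot\hideg(f)\neq0.
\]
Hence Theorem \ref{ThmA} contains \cite[Theorem A]{Ton24}. It also contains the extremality statement of \cite[Theorem A]{CLTZ26}. Condition (T3) is a higher version of the mod $2$ index arguments with the Kervaire semi-characteristic in \cite{Goe11}.

For simply connected fibers, the hypothesis on the degree cannot be weakened.

\begin{precor}\label{CorB}
Let $N$ be closed and connected with non-negative curvature operator, and let every exceptional factor have dimension divisible by four. For a closed simply connected spin manifold $F$ of dimension at least five, the following are equivalent.
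\begin{enumerate}[label=\upshape(\roman*)]
\item $N\times F$ carries a metric with $\scal>\scal_N\circ\mathrm{pr}_1$ for which $\mathrm{pr}_1$ is area non-increasing.
\item $F$ carries a metric of positive scalar curvature.
\item The Hitchin invariant of $F$ vanishes.
\end{enumerate}
\end{precor}

One would like to know that $\hideg(f)\ne0$ suffices for \emph{every} target with non-negative curvature operator. We do not prove this. What remains open involves an exceptional factor of dimension not divisible by four. In particular, we say nothing about an arbitrary metric of non-negative curvature operator on $S^{4i+3}$.

\subsection{Outline of the proof of Theorem \ref{ThmA}}

For a smooth map $f\colon(M,g)\to(N,\bar g)$ and a local $g$-orthonormal frame $(e_i)$, put
\[
 \tau_f=\sum_{i,j}\bar g\bigl(R^N(f_*e_i,f_*e_j)f_*e_j,f_*e_i\bigr),
 \qquad q_f=\tfrac12(\scal_N\circ f+\tau_f).
\]
Let $\lambda(g,f)$ be the lowest eigenvalue of $4\Delta+\scal_M-q_f$, where $\Delta\ge0$. Our main work goes into the following statement, which has no hypothesis on the size of $df$.

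\begin{prethm}\label{ThmC}
Let $f\colon M\to N$ be a smooth spin map between closed connected manifolds, where $N$ has non-negative curvature operator. If one of \textup{(T1)--(T3)} holds, then $\lambda(g,f)\le0$ for every Riemannian metric $g$ on $M$.
\end{prethm}

In the situation of Theorem \ref{ThmA}, the metric $g$ therefore maximizes $\lambda(\cdot,f)$. A first variation argument in the style of Bourguignon (see \cite{KW75}) and the Bochner formula give the product structure.

To explain the proof of Theorem \ref{ThmC}, let $N=G/K$ be symmetric with $G$ simply connected. We pass to the principal $K$-bundle $P=f^*G$. The induced map $P\to G$ has the same fibers as $f$, so no integer factor is lost. Over $G$ we construct a bundle $\E$ of modules over a Real $C^*$-algebra $\B$ such that pairing with $\E$ is injective on Real K-homology with arbitrary coefficients (Proposition \ref{prop:inj}). It remains to show that $\lambda(g,f)>0$ makes a Dirac-type operator on $P$ with coefficients in $\E$ invertible (Theorem \ref{thm:van}). We choose the connection on $\E$ so that this operator is the sum of anticommuting horizontal and vertical parts. By Kostant's theorem on Lie algebra cohomology, only ``small'' representations of $K$ occur in the kernel of the vertical part. For these, the estimate of Goette and Semmelmann applies to the horizontal part.

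Twisting with the clutched fundamental representations of $G$, and bounding the curvature term by a Casimir operator, are also the basis of \cite{CLTZ26,SS26}. In \cite{CLTZ26} the orientation class of $G$ is transferred to $G/K$ in cohomology, and the resulting weights are confined to a convex hull. This yields a non-zero multiple of the degree. The new points here are the algebra $\B$ and the fact that the transfer is carried out on operators, which preserves torsion. The passage from complex to Real K-theory follows the method of Baum and Karoubi \cite{BK04} and Schick \cite{Sch04}.

\subsection{Structure}

Section \ref{sec:prelim} collects the K-theoretic background, reduces to product targets and proves the curvature estimates. The bundle $\E$ is constructed in Section \ref{sec:bundle}, and the vanishing theorem is proved in Section \ref{sec:dirac}. Section \ref{sec:main} contains the proofs of the main results and examples.

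\section{Preliminaries}\label{sec:prelim}

Clifford multiplication satisfies $c(v)^2=-|v|^2$ and is extended to multivectors in the usual way. Coefficient algebras are separable unital Real $C^*$-algebras, and Clifford algebra factors are recorded as shifts of degree. Forgetting the Real structure gives complex K-theory. We use the conventions of \cite[Section 2]{Ton24} for spinor bundles and higher indices.

\subsection{K-homology and the higher degree}

Write $\KO_*(X;\A)=\mathrm{KKO}_*(C(X),\A)$. We need four known facts. The first two hold in complex K-theory as well; see \cite{Kas80,HR00,Sch05}.

\begin{enumerate}[label=(K\arabic*)]
\item A graded Real $\A$-linear Clifford module bundle $\Sb$ over a closed manifold $Y$ defines a class $[\Sb]\in\KO_*(Y;\A)$. It is represented by any odd Real formally self-adjoint first order operator whose symbol is Clifford multiplication. Let $\phi\colon Y\to X$ be smooth and let $\E\to X$ be a Real bundle of finitely generated projective Hilbert $\B$-modules. Then the Kasparov product $\langle[\E],\phi_*[\Sb]\rangle\in\KO_*(\A\otimes\B)$ is the index of any such operator $D$ on $\Sb\otimes\phi^*\E$. This index vanishes if $D^2$ is uniformly positive \cite[Lemma 2.4]{Ton24}.

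\item For a closed connected $d$-manifold $X$, let $\pt_X\in\KO^d(X)$ be the pullback of the generator of $\widetilde{\KO}{}^d(S^d)$ under the collapse onto a disc. Let $Z$ be a regular fiber of $\phi\colon Y\to X$. Suppose that on the tubular neighborhood $Z\times\R^d$ given by $\phi$, the bundle $\Sb$ is the exterior product of a bundle $\Sb_Z$ and the spinor bundle of $\R^d$. Then $\langle\pt_X,\phi_*[\Sb]\rangle=\pm\ind D_{\Sb_Z}$. This follows by restricting to the tubular neighborhood and applying the product formula.

\item Let $f\colon M\to N$ be a spin map of closed manifolds with $N$ connected, and fix a spin structure on $TM\oplus f^*TN$. For a flat Real bundle $E\to M$ of finitely generated projective Hilbert $\A$-modules, let $\deg_E(f)$ be the index of the spin Dirac operator of a regular fiber twisted by $E$. Thus $\hideg(f)=\deg_E(f)$ for the Mishchenko bundle $E$. By \cite[Theorem 5.4]{Ton24}, applied to each component of $M$, the Dirac operator of $SM\gr f^*SN\gr E$ has index $\chi(N)\deg_E(f)$.

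\item Let $X$ be diffeomorphic to $S^d$. Let $W\to X$ be associated with an irreducible real spin representation if $d\equiv0,1\pmod 8$, and with an irreducible quaternionic one if $d\equiv4,5\pmod8$. The clutching function of $W$ is given by Clifford multiplication, so the reduced class of $W$ generates $\widetilde{\KO}(S^d)$, respectively $\widetilde{\mathrm{KSp}}(S^d)$ \cite{ABS64,Kar78}. Up to Bott periodicity this class is $\pm\pt_X$ if $d\equiv0\pmod4$, and $\eta\cdot\pt_X$ if $d\equiv1\pmod 4$. For even $d$, the reduced class of a complex half-spinor bundle is $\pm\pt_X$ in complex K-theory.
\end{enumerate}

Up to sign, $\deg_E(f)$ does not change if $f$ and $E$ are pulled back along a finite covering of $N$, or if $f$ is composed with a diffeomorphism. Indeed, the regular fibers and their spin structures stay the same.

\subsection{Manifolds with non-negative curvature operator}

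Let $N$ be closed and connected with non-negative curvature operator. By \cite[Section 9]{CG72}, its universal cover is $\R^l\times N_0$, and $\pi_1(N)$ has a subgroup $\Gamma\cong\Z^l$ of finite index that acts on $\R^l$ as a lattice of translations. Every irreducible factor of $N_0$ is a symmetric space, is diffeomorphic to a sphere, or is K\"ahler and biholomorphic to some $\CP^m$ \cite[Theorem 1.13]{Wil07}.

\begin{lem}\label{lem:reduce}
Suppose $\lambda(g,f)>0$. After pulling back along a finite covering of $N$, composing with a diffeomorphism, and changing the metric on the two-dimensional factors, we may assume that $\lambda(g,f)>0$ and
\[
 N=T\times N_1\times N_2
\]
as Riemannian manifolds. Here $T$ is a flat torus, $N_2$ is the product of the exceptional factors, and $N_1$ is a product of simply connected irreducible compact symmetric spaces and closed convex hypersurfaces of dimension at least two. The new domain may be disconnected.
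\end{lem}

\begin{proof}
The number $\lambda$ is unchanged under finite coverings, because a positive eigenfunction lifts to a positive eigenfunction. Write the action of $\gamma\in\Gamma\subset\R^l$ as $(x,y)\mapsto(x+\gamma,\varphi(\gamma)y)$. The closure of $\varphi(\Gamma)$ is a compact abelian group of isometries of $N_0$. After shrinking $\Gamma$, the image $\varphi(\Gamma)$ lies in a torus $S$ of isometries.

For $j\geq1$, choose logarithms of the images of $j\gamma_1,\dots,j\gamma_l$ in a fixed bounded set, where $(\gamma_i)$ is a basis of $\Gamma$. This extends $\varphi|_{j\Gamma}$ to a homomorphism $\varphi_j\colon\R^l\to S$ with $|d\varphi_j|=O(1/j)$. The map $(x,y)\mapsto(x,\varphi_j(x)^{-1}y)$ descends to a diffeomorphism
\[
 \Psi_j\colon(\R^l\times N_0)/j\Gamma\longrightarrow(\R^l/j\Gamma)\times N_0.
\]
Let $f_j$ be the pullback of $f$ along the covering $(\R^l\times N_0)/j\Gamma\to N$. Up to an isometry of $N_0$, the $N_0$-components of $d(\Psi_jf_j)$ and $df_j$ differ by $O(1/j)$, uniformly. The function $q$ depends only on these components. Hence $q_{\Psi_jf_j}-q_{f_j}\to0$ uniformly, and $\lambda>0$ persists for large $j$.

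Finally, let $(S^2,g_0)$ be a factor with Gauss curvature $\kappa\geq0$, and let $e^{2v}g_0$ have curvature one. For $0<s\leq 1$, the curvature of $e^{2sv}g_0$ is $e^{-2sv}((1-s)\kappa+se^{2v})>0$. So this metric is that of a convex surface in $\R^3$ \cite{Nir53}. For small $s$ we still have $\lambda>0$.
\end{proof}

\subsection{Small representations}\label{sec:small}

Let $N_1$ be as in Lemma \ref{lem:reduce}. Present each symmetric factor as a quotient of the universal cover of its connected isometry group. To each remaining factor, of dimension $d$, associate the unit sphere $\mathrm{Spin}(d+1)/\mathrm{Spin}(d)$. Let $G/K$ be the product of these spaces, and let
\[
 \nu\colon N_1\to G/K
\]
be the product of identity maps and Gauss maps. Then $G$ is compact and simply connected, and $K$ is connected. Moreover $\nu^*T(G/K)=TN_1$ as Euclidean bundles with connection. Fix the invariant inner product on $\fg=\fk\oplus\fp$ that induces the metric of $G/K$, and an orthonormal basis $(k_a)$ of $\fk$.

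Choose a maximal abelian subalgebra $\ft\subset\fk$ and positive roots of $\fk$, with half sum $\rho_K$. Let $\fn\subset\fk_\C$ be the sum of the positive root spaces, and put $\fb=\ft_\C\oplus\fn$. Let $(V_s,\pi_s)$, $1\le s\le r$, be the fundamental unitary representations of $G$, and put $V=V_1\otimes\dots\otimes V_r$. Let $\Pi_s$ be the convex hull of the $\ft$-weights of $V_s$, and put $\Pi=\Pi_1+\dots+\Pi_r$.

Each $\Pi_s$ contains $0$, since the weights of $V_s$ sum to zero. The polytope $\Pi$ is invariant under the Weyl group $W_K$. It is also invariant under $-1$, since duality permutes the $V_s$. The fundamental weights sum to the Weyl vector $\rho_G$. Therefore every element of $\Pi$ is the restriction to $\ft$ of a convex combination of Weyl translates of $\rho_G$.

\begin{defi}
An irreducible unitary representation of $\fk$ with highest weight $\mu$ is \emph{small} if $\mu+\rho_K\in\Pi$.
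\end{defi}

By the symmetries of $\Pi$, the dual of a small representation is small.

Given a smooth map $f_1\colon M\to N_1$, consider the principal $K$-bundle
\[
 \varpi\colon P=\{(x,y)\in M\times G:\nu f_1(x)=yK\}\longrightarrow M
\]
and the projection $\hat f\colon P\to G$. Let $\omega=\omega_\fk+\theta$ be the pullback of the Maurer--Cartan form $y^{-1}dy$, with $\theta$ its $\fp$-part. Then $\omega_\fk$ is a connection. We denote a local orthonormal frame of $M$ and its horizontal lift both by $(e_i)$, and we put $\xi_{ij}=[\theta(e_i),\theta(e_j)]$. This is a $\fk$-valued function. By the Maurer--Cartan equation and equivariance,
\begin{equation}\label{eq:xi}
 \omega_\fk([e_i,e_j])=\xi_{ij},\qquad \xi_{ij}(pk)=\mathrm{Ad}(k^{-1})\,\xi_{ij}(p).
\end{equation}
A point $p\in P$ over $x$ identifies $T_{f_1(x)}N_1$ with $\fp$, and it identifies $R^{N_1}(f_{1*}e_i,f_{1*}e_j)$ with $-\mathrm{ad}\,\xi_{ij}(p)$.

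Part (i) of the next lemma is the estimate of \cite{GS02}. For symmetric factors, part (ii) is the Casimir estimate also used in \cite[Proposition 2.15]{CLTZ26}.

\begin{lem}\label{lem:est}
Let $c$ be a Clifford multiplication by $T_xM$ on a Hilbert space.
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $f\colon M\to X$ be a smooth map to a manifold with non-negative curvature operator $\mathcal R$, and let $R^S$ be the curvature of the local spinor bundle of $X$. Then
\[
 \Bigl\|\sum_{i<j}c(e_i)c(e_j)\otimes R^S(f_*e_i,f_*e_j)\Bigr\|\le\tfrac14q_f(x).
\]
\item For every small representation $w$ of $\fk$ and every $p\in P$ over $x$,
\[
 \Bigl\|\sum_{i<j}c(e_i)c(e_j)\otimes w(\xi_{ij}(p))\Bigr\|\le\tfrac14q_{f_1}(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $X_a$ and $Y_a$ be skew-adjoint operators. From $(X_a\otimes1\pm1\otimes Y_a)^2\le0$ we get
\begin{equation}\label{eq:cs}
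 \Bigl\|2\sum_aX_a\otimes Y_a\Bigr\|\le\Bigl\|\sum_aX_a^2\Bigr\|+\Bigl\|\sum_aY_a^2\Bigr\|.
\end{equation}
Recall also that $c(\beta)^2=-|\beta|^2+c(\beta\wedge\beta)$ for a $2$-vector $\beta$.

(i) Let $\beta_a$ be the images of an orthonormal basis of $\Lambda^2T_{f(x)}X$ under $\sqrt{\mathcal R}$. Up to sign, our operator is $2\sum X_a\otimes Y_a$ with $X_a=\frac12c(f^*\beta_a)$ and $Y_a=\frac12\bar c(\beta_a)$, where $\bar c$ is Clifford multiplication on $X$. The Bianchi identity says $\sum\beta_a\wedge\beta_a=0$. Hence $-\sum X_a^2=\tau_f/8$ and $-\sum Y_a^2=\scal_X/8$, and \eqref{eq:cs} applies.

(ii) The polytope $\Pi$ is the product of the polytopes of the factors, and both the operator and $q_{f_1}$ are sums over the factors. So we may assume that $N_1$ has a single factor. Let $\mu$ be the highest weight of $w$.

Suppose $N_1=G/K$. Take $X_a=\frac12\sum_{i<j}\langle\xi_{ij},k_a\rangle c(e_i)c(e_j)$ and $Y_a=w(k_a)$. The Bianchi identity again gives $-\sum X_a^2=\frac14\sum_{i<j}|\xi_{ij}|^2=\tau_{f_1}/8$. Since $w$ is small,
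\[
 -\sum_aY_a^2=|\mu+\rho_K|^2-|\rho_K|^2\le|\rho_G|^2-|\rho_K|^2.
\]
For a compact Lie algebra with an invariant inner product and an orthonormal basis $(x_a)$, one has $24|\rho|^2=\sum_{a,b}|[x_a,x_b]|^2$ \cite{Kos99}. For an orthonormal basis $(p_i)$ of $\fp$, this gives
\[
 24\bigl(|\rho_G|^2-|\rho_K|^2\bigr)=3\sum_{i,j}|[p_i,p_j]|^2=3\scal_{N_1}.
\]
Now apply \eqref{eq:cs}.

Suppose instead that $N_1$ is a convex hypersurface of dimension $d$. In the standard coordinates on the weights of $\mathfrak{so}(d)\subset\mathfrak{so}(d+1)$, all coordinates of elements of $\Pi$ have absolute value at most $(d-1)/2$. The first coordinate of $\rho_K$ is $(d-2)/2$. So $|\mu_1|\le1/2$. For $d\ge3$ this forces $w$ to be trivial or a (half-)spin representation. For $d=2$ it makes $w$ a multiple of a half-spin character by a factor in $[-1,1]$. In both cases the claim follows from (i).
\end{proof}

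\section{A Mishchenko-type bundle for compact Lie groups}\label{sec:bundle}

We keep the notation of Section \ref{sec:small}. Write $\fk=\ft\oplus\bigoplus_{\beta>0}\fk_\beta$ with real root planes $\fk_\beta$, and let $\mathrm{ht}\,\beta$ be the height of $\beta$. For $u\in[0,3]$ define a linear map $\phi_u\colon\fg\to\fg$ that acts on the summands by the following scalars:
\[
\begin{array}{c|ccc}
 & \ft & \fk_\beta & \fp\\ \hline
 0\le u\le1 & u & 0 & 0\\
 1\le u\le2 & 1 & (u-1)^{\mathrm{ht}\,\beta} & 0\\
 2\le u\le3 & 1 & 1 & u-2
\end{array}
\]
This is a continuous path from $0$ to the identity. Since the height is additive,
\begin{equation}\label{eq:borel}
 \phi_u\text{ restricts to a Lie algebra endomorphism of }\fb\text{ for every }u.
\end{equation}

\begin{const}\label{const:E}
For $1\le s\le r$ and $y\in G$, put
\begin{align*}
 \B_s&=\{b\in C([0,3],\End V_s):b(0)=b(3)\in\C\cdot1\},\\
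 (\E_s)_y&=\{e\in C([0,3],\End V_s):e(0)=z\cdot1,\ e(3)=z\,\pi_s(y)^{-1}\text{ for some }z\in\C\}.
\end{align*}
With the inner product $e^*e'$, the fiber $(\E_s)_y$ is a Hilbert $\B_s$-module. It is free of rank one, generated by any path of unitaries from $1$ to $\pi_s(y)^{-1}$. Locally such paths can be chosen smoothly in $y$, so $\E_s\to G$ is a smooth bundle. The formula
\[
 (\nabla e)(u)=de(u)+\pi_s\bigl(\phi_u(y^{-1}dy)\bigr)e(u)
\]
preserves the boundary conditions, because $\pi_s(y)^{-1}$ is parallel for $u=3$. It defines a $\B_s$-linear metric connection.

Let $V_{\bar s}$ be the fundamental representation dual to $V_s$, and choose antiunitary intertwiners $J_s\colon V_s\to V_{\bar s}$. Conjugation by $J_s$ gives antilinear isomorphisms $\B_s\to\B_{\bar s}$ and $\E_s\to\E_{\bar s}$. They respect the connections because $\phi_u$ is real. By Schur's lemma $J_{\bar s}J_s$ is a scalar. Hence these maps define Real structures on $\B_G=\bigotimes_s\B_s$ and $\E_G=\bigotimes_s\E_s$, which permute the tensor factors.

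Finally, let $T$ be an $l$-torus with its flat Mishchenko bundle $\E_T$. Put
\[
 H=T\times G,\qquad\B=C^*(\Z^l)\otimes\B_G,\qquad\E=\E_T\boxtimes\E_G\to H.
\]
\end{const}

\begin{prop}\label{prop:inj}
For every coefficient algebra $\A$, the map
\[
 \Phi\colon\KO_*(H;\A)\longrightarrow\KO_*(\A\otimes\B),\qquad x\longmapsto\langle[\E],x\rangle,
\]
is injective, and its complex counterpart $\Phi_\C$ is bijective.
\end{prop}

\begin{proof}
The algebra $\B_s$ is the unitization of $C_0((0,3))\otimes\End V_s$. So $\K_0(\B_s)=\Z[1]$, and $\K_1(\B_s)$ is infinite cyclic with a generator $b_s$. The class $[\E_s]-1$ lies in
\[
 \K_0\bigl(C(G)\otimes C_0((0,3))\otimes\End V_s\bigr)\cong\K^{-1}(G).
\]
Under the inclusion $\B_s\subset C(S^1,\End V_s)$ and Morita equivalence, it becomes the reduced class of the bundle over $G\times S^1$ clutched by $\pi_s^{-1}$. Therefore $[\E_s]=1\pm\beta_s\otimes b_s$, where $\beta_s\in\K^{-1}(G)$ is the class of the unitary $\pi_s$. The Mishchenko bundle of a circle is the Poincar\'e line bundle, so its class has the same form. Number the circle factors of $T$ by $r+1,\dots,r+l$. Then
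\[
 [\E]=\sum_{I\subset\{1,\dots,r+l\}}\pm\,\beta_I\otimes b_I,
\]
where $\beta_I$ and $b_I$ denote products.

By Hodgkin's theorem \cite{Hod67}, $\K^*(G)$ is the exterior algebra over $\Z$ on $\beta_1,\dots,\beta_r$. So the $\beta_I$ form a $\Z$-basis of $\K^*(H)$. By the K\"unneth theorem the $b_I$ form a $\Z$-basis of $\K_*(\B)$. Thus $\Phi_\C$ is bijective for $\A=\C$. The space $H$ is a finite complex, $\B$ is of type I, and both have free K-groups. By the K\"unneth theorems \cite{RS87}, the map $\Phi_\C$ for general $\A$ is the tensor product of this bijection with $\K_*(\A)$. Hence it is bijective.

The source and the target of $\Phi$ both lie in exact sequences
\[
 \K_{i+1}\xrightarrow{\ \partial\ }\KO_{i-1}\xrightarrow{\ \eta\ }\KO_i\xrightarrow{\ \mathbf c\ }\K_i,
\]
where $\mathbf c$ is complexification, and $\partial$ is inverse Bott periodicity followed by realification \cite[Theorem 2.16]{Sch04}. These maps commute with the Kasparov product with $[\E]$.

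Suppose $\Phi(x)=0$. Then $\mathbf c(x)=0$, since $\Phi_\C$ is injective, and so $x=\eta y$ for some $y$. Now $\eta\Phi(y)=0$. Since $\Phi_\C$ is surjective, $\Phi(y)=\partial\Phi_\C(z)$ for some $z$. The element $y'=y-\partial z$ satisfies $x=\eta y'$ and $\Phi(y')=0$. Thus $\ker\Phi\subset\eta\ker\Phi$. As $\eta^3=0$, we conclude that $\ker\Phi=0$.
\end{proof}

\section{The Dirac operator on the principal bundle}\label{sec:dirac}

\subsection{The vertical operator}

We first choose a cubic term that makes the Dirac operator of $K$ computable by Lie algebra cohomology.

\begin{lem}\label{lem:vert}
There is a real $3$-vector $\gamma\in\Lambda^3\fk$ with the following property. Let $(W,w)$ be an irreducible unitary representation of $\fk$ with highest weight $\mu$. Let $U$ be a finite dimensional Hermitian space, and let $\alpha\colon\fk\to\mathfrak u(U)$ be a linear map whose complexification restricts to a representation of $\fb$. If the operator
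\[
 D_{w,\alpha}=\sum_a\bigl(w(k_a)+\alpha(k_a)\bigr)\otimes c(k_a)+1\otimes c(\gamma)
 \quad\text{on }W\otimes U\otimes\Cl(\fk)
\]
is not invertible, then $-\sigma(\mu+\rho_K)$ is a $\ft$-weight of $U$ for some $\sigma\in W_K$.
\end{lem}

\begin{proof}
Invertibility can be tested with any faithful $\Cl(\fk)$-module in place of $\Cl(\fk)$. Extend the inner product bilinearly to $\fk_\C$, and choose root vectors $E_\beta\in\fn$ with $\langle E_\beta,\bar E_\beta\rangle=1$. We use the module $\Lambda\fn^*\gr\Cl(\ft)$ with
\[
 c(\bar E_\beta)=\sqrt2\,\epsilon_\beta,\qquad c(E_\beta)=-\sqrt2\,\iota_\beta.
\]
Here $\iota_\beta$ is contraction with $E_\beta$, and $\epsilon_\beta=\iota_\beta^*$ is exterior multiplication by the dual basis vector.

Put $\varrho=w\otimes1+1\otimes\alpha$. This is a representation of $\fb$, and $\varrho(x)^*=-\varrho(\bar x)$. The Chevalley--Eilenberg differential of $\fn$ with values in $W\otimes U$ is
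\[
 \delta=\sum_\beta\varrho(E_\beta)\epsilon_\beta+\delta_0,
\]
where $\delta_0$ is a linear combination of products $\epsilon_\beta\epsilon_{\beta'}\iota_{\beta+\beta'}$ with $\beta\ne\beta'$, independent of $w$ and $\alpha$. The vectors $\bar E_\beta,\bar E_{\beta'},E_{\beta+\beta'}$ are mutually orthogonal for the bilinear form. So $\delta_0=c(\zeta)$ for a complex $3$-vector $\zeta$, and $\delta_0+\delta_0^*=c(\zeta+\bar\zeta)$.

For $h\in\ft$ put
\[
 \Theta(h)=\varrho(h)+\sum_\beta\beta(h)\bigl(\tfrac12-\epsilon_\beta\iota_\beta\bigr)
 =\varrho(h)-\tfrac12\sum_\beta c\bigl(\beta(h)E_\beta\wedge\bar E_\beta\bigr).
\]
This is the natural action of $h$ on the cochain complex, shifted by $\rho_K(h)$. The $2$-vectors $\beta(h)E_\beta\wedge\bar E_\beta$ are real. Let $(h_b)$ be an orthonormal basis of $\ft$, and put
\[
 \gamma=\sqrt2(\zeta+\bar\zeta)-\tfrac12\sum_{b,\beta}h_b\wedge\beta(h_b)E_\beta\wedge\bar E_\beta.
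\]
Then
\[
 D_{w,\alpha}=\sqrt2(\delta+\delta^*)+\sum_bc(h_b)\Theta(h_b).
\]
The $\Theta(h_b)$ are skew-adjoint and commute with each other, with $\delta$, with $\delta^*$ and with $c(\ft)$. The $c(h_b)$ anticommute with $\delta$ and $\delta^*$. Hence
\[
 D_{w,\alpha}^2=2(\delta+\delta^*)^2-\sum_b\Theta(h_b)^2.
\]
If this operator has a kernel, then $-\rho_K$ is a weight of $H^*(\fn;W\otimes U)$.

By Lie's theorem, $U$ has a $\fb$-invariant flag with one-dimensional quotients. On these, $\fn$ acts trivially and $\ft$ acts by the weights of $U$. By Kostant's theorem \cite{Kos61}, the weights of $H^*(\fn;W)$ are $\sigma(\mu+\rho_K)-\rho_K$ for $\sigma\in W_K$. The long exact cohomology sequences of the flag now give $-\rho_K=\sigma(\mu+\rho_K)-\rho_K+\mu'$ for some $\sigma\in W_K$ and some weight $\mu'$ of $U$.
\end{proof}

\subsection{A vanishing theorem}

Let $M$ be a closed Riemannian manifold with smooth maps $f_T\colon M\to T$ and $f_1\colon M\to N_1$. Let $P$ be as in Section \ref{sec:small}, and put
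\[
 F=(f_T\circ\varpi,\hat f)\colon P\to H.
\]
We give $TP=\varpi^*TM\oplus\fk$ the direct sum metric.

\begin{defi}
Let $h\colon M\to\R$ be continuous. Let $\Sb\to P$ be a graded Real bundle of finitely generated projective Hilbert $\A$-modules with a metric connection and a parallel Clifford multiplication by $\varpi^*TM$. We call $\Sb$ \emph{$h$-admissible} if over every small ball $O\subset M$ it is isomorphic to $\ell\otimes\varpi^*\Sb_O$. Here $\ell\to\varpi^{-1}(O)$ is a flat Euclidean line bundle, and $\Sb_O\to O$ is a Dirac bundle whose Weitzenb\"ock endomorphism satisfies $D^2-\nabla^*\nabla\ge\frac14(\scal_M-h)$.
\end{defi}

The bundle $\Sb^+=\Sb\gr\Cl(\fk)$ is then a Clifford module bundle over $P$.

\begin{thm}\label{thm:van}
Let $\Sb$ be $h$-admissible, and suppose that the lowest eigenvalue $\lambda$ of $4\Delta+\scal_M-q_{f_1}-h$ is positive. Then $F_*[\Sb^+]=0$ in $\KO_*(H;\A)$. The same holds in complex K-homology for bundles without Real structure.
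\end{thm}

\begin{proof}
Give $\Sb^+\otimes F^*\E$ the tensor product connection, which is trivial on $\Cl(\fk)$. Identify elements of $\fk$ with their fundamental vector fields. With $\gamma$ from Lemma \ref{lem:vert}, put
\[
 D=D_{\mathrm h}+D_{\mathrm v},\qquad
 D_{\mathrm h}=\sum_ic(e_i)\nabla_{e_i},\qquad
 D_{\mathrm v}=\sum_ac(k_a)\nabla_{k_a}+c(\gamma).
\]
Both summands are odd and Real. They are formally self-adjoint, because the flows of fundamental fields and of horizontal lifts preserve the fiber volume. By (K1) and Proposition \ref{prop:inj}, it suffices to show that $D^2$ is uniformly positive.

\medskip\noindent\textbf{Step 1: Fixing the parameter.}
Absorb the flat bundle $\E_T$ into $\Sb$, and choose a faithful graded representation of the resulting coefficient algebra. This turns $\Sb$ into a bundle of Hilbert spaces. The evaluations $\B_G\to\End V$ at the points $u\in[0,3]^r$ form a faithful family. Evaluation at $u$ turns $\hat f^*\E_G$ into the trivial bundle $P\times V$ with the connection
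\[
 d+\alpha(\omega),\qquad\alpha=\sum_s\pi_s\circ\phi_{u_s},
\]
where $\pi_s$ acts on the $s$-th tensor factor. The resulting operators differ by bounded terms that depend norm continuously on $u$. By compactness, it is enough to fix $u$ and prove $\|D\psi\|\ge C\|\psi\|$ for some $C>0$ and all smooth sections $\psi$ of $\Sb^+\otimes V$. Put $t_s=\max(u_s-2,0)$.

\medskip\noindent\textbf{Step 2: The two parts anticommute.}
On vectors with $\omega$-values $X$ and $Y$, the curvature of $d+\alpha(\omega)$ is
\[
 \Omega(X,Y)=[\alpha X,\alpha Y]-\alpha[X,Y].
\]
It vanishes for $X\in\fk$ and $Y\in\fp$. Indeed, for $u_s\le2$ the map $\phi_{u_s}$ kills $\fp\supset[\fk,\fp]$, while for $u_s\ge2$ it is the identity on $\fk$ and a scalar on $\fp$. The curvature of $\Sb$ is pulled back from $M$, and horizontal lifts commute with fundamental fields. Hence $[\nabla_{e_i},\nabla_{k_a}]=0$. It follows that $D_{\mathrm h}D_{\mathrm v}+D_{\mathrm v}D_{\mathrm h}=0$, and that horizontal parallel transport intertwines the restrictions of $D_{\mathrm v}$ to the fibers $P_x$.

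On a fiber, $D_{\mathrm v}$ is the tensor product of the grading of $(\Sb_O)_x$ with a self-adjoint elliptic operator on the finite rank bundle $\ell\otimes\Cl(\fk)\otimes V$. For $x\in O$, these elliptic operators depend smoothly on $x$ and are unitarily equivalent. So the fiberwise orthogonal projection $Q$ onto $\ker D_{\mathrm v}$ preserves smooth sections and commutes with $D_{\mathrm h}$. Moreover, there is $C_1>0$ with $D_{\mathrm v}^2\ge C_1(1-Q)$. Therefore
\begin{equation}\label{eq:split}
 \|D\psi\|^2=\|D_{\mathrm h}\psi\|^2+\|D_{\mathrm v}\psi\|^2
 \ge\|D_{\mathrm h}Q\psi\|^2+C_1\|(1-Q)\psi\|^2.
\end{equation}
It remains to bound $\|D_{\mathrm h}\psi\|$ from below when $D_{\mathrm v}\psi=0$, which we assume from now on.

\medskip\noindent\textbf{Step 3: The horizontal Lichnerowicz formula.}
By \eqref{eq:xi}, the vertical part of $[e_i,e_j]$ is $\xi_{ij}$. The usual computation gives
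\[
 D_{\mathrm h}^2=\nabla_{\mathrm h}^*\nabla_{\mathrm h}+\mathfrak R_O
 +\sum_{i<j}c(e_i)c(e_j)\bigl(\Omega(\theta(e_i),\theta(e_j))+\nabla_{\xi_{ij}}\bigr).
\]
Here $\nabla_{\mathrm h}$ is the horizontal part of the connection, and $\mathfrak R_O\geq\frac14(\scal_M-h)$ is the Weitzenb\"ock endomorphism of $\Sb_O$. Let $\partial_\xi$ denote the vertical derivative formed with the trivial connection on $V$. Then
\[
 \nabla_{\xi}=\partial_\xi+\alpha(\xi),\qquad
 \Omega(\theta(e_i),\theta(e_j))=\sum_st_s^2\,\pi_s(\xi_{ij})-\alpha(\xi_{ij}).
\]
So the last bracket equals $\partial_{\xi_{ij}}+\sum_st_s^2\pi_s(\xi_{ij})$. For $J\subset\{s:u_s\geq2\}$ put
\[
 \mathfrak Z_J=\sum_{i<j}c(e_i)c(e_j)\Bigl(\partial_{\xi_{ij}}+\sum_{s\in J}\pi_s(\xi_{ij})\Bigr),
 \qquad p_J=\prod_{s\in J}t_s^2\prod_{s\notin J}(1-t_s^2).
\]
The $p_J$ are non-negative and sum to one, and
\begin{equation}\label{eq:lich}
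 D_{\mathrm h}^2=\nabla_{\mathrm h}^*\nabla_{\mathrm h}+\mathfrak R_O+\sum_Jp_J\mathfrak Z_J.
\end{equation}

\medskip\noindent\textbf{Step 4: Only small representations occur.}
We claim that for every $x\in M$ and every such $J$,
\begin{equation}\label{eq:ZJ}
 \langle\mathfrak Z_J\psi,\psi\rangle_{L^2(P_x)}\ge-\tfrac14q_{f_1}(x)\,\|\psi\|^2_{L^2(P_x)}.
\end{equation}
Choose $p_0\in P_x$ and identify $K$ with $P_x$ by $k\mapsto p_0k$. Apply the unitary gauge transformation $k\mapsto\bigotimes_{s\in J}\pi_s(k)$. It turns $\partial_\xi+\sum_{s\in J}\pi_s(\xi)$ into $\partial_\xi$. Since $\phi_{u_s}$ is the identity on $\fk$ for $s\in J$, in the new gauge we have
\[
 \mathfrak Z_J=\sum_{i<j}c(e_i)c(e_j)\partial_{\xi_{ij}},\qquad
 D_{\mathrm v}=\sum_ac(k_a)\bigl(\partial_{k_a}+\alpha'(k_a)\bigr)+c(\gamma),
\]
where $\alpha'=\sum_{s\notin J}\pi_s\circ\phi_{u_s}$. By \eqref{eq:borel}, $\alpha'$ is a representation of $\fb$. Its weights have the form $\sum_{s\notin J}\min(u_s,1)\mu_s$ with $\mu_s\in\Pi_s$. They lie in $\Pi$, because each $\Pi_s$ is convex and contains $0$.

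The Peter--Weyl theorem, applied to $K$ or to the double cover defined by $\ell$, gives
\[
 L^2(K;\ell)=\bigoplus_w W^*\otimes W,
\]
where $(W,w)$ runs through a set of irreducible unitary representations of $\fk$. The left invariant fields $\partial_{k_a}$ act on the factor $W$ by $w(k_a)$. So $D_{\mathrm v}$ acts on the corresponding summand through $D_{w,\alpha'}$. By Lemma \ref{lem:vert} and the symmetries of $\Pi$, the section $\psi|_{P_x}$ has components only in summands with $w$ small.

By \eqref{eq:xi}, the field $\partial_{\xi_{ij}}$ is right invariant. It acts on the factor $W^*$ by $-w^*(\xi_{ij}(p_0))$, where $w^*$ is the dual representation. Thus $\mathfrak Z_J$ preserves the summands. Since $w^*$ is small whenever $w$ is, Lemma \ref{lem:est}(ii) proves \eqref{eq:ZJ}.

\medskip\noindent\textbf{Step 5: Conclusion.}
The function $v(x)=\|\psi\|_{L^2(P_x)}$ is Lipschitz. By Kato's inequality, $|dv|\le\|\nabla_{\mathrm h}\psi\|_{L^2(P_x)}$ almost everywhere. Now \eqref{eq:lich} and \eqref{eq:ZJ} give
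\[
 \|D_{\mathrm h}\psi\|^2\ge\int_M\Bigl(|dv|^2+\tfrac14(\scal_M-h-q_{f_1})v^2\Bigr)\ge\tfrac14\lambda\|\psi\|^2.
\]
Together with \eqref{eq:split}, this completes the proof.
\end{proof}

\section{Extremality and rigidity for scalar curvature}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Suppose $\lambda(g,f)>0$. Let $E$ be the Mishchenko bundle of $M$, with coefficient algebra $\A=C^*\pi_1(M)$, and write $\mathbf d=\hideg(f)$. We prove three statements.
\begin{enumerate}[label=(\alph*)]
\item $\chi(N)\,\mathbf d=0$.
\item If all exceptional factors have even dimension, then $\mathbf d$ vanishes in complex K-theory. In particular $2\mathbf d=0$.
\item If $j\ge0$ exceptional factors have dimension $1$ modulo $4$ and all others have dimension divisible by four, then $\eta^j\mathbf d=0$.
\end{enumerate}
If $\chi(N)$ is odd, all factors have even dimension, and (a) and (b) give $\mathbf d=0$. So these statements contradict each of (T1)--(T3).

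\medskip\noindent\textbf{Proof of (a).}
Apply Theorem \ref{thm:van} with $T$ and $N_1$ points, so that $P=M$. The bundle $SM\gr f^*SN\gr E$ is $q_f$-admissible by Lemma \ref{lem:est}(i). Hence its index vanishes, and (K3) gives (a).

\medskip\noindent\textbf{Preparation for (b) and (c).}
By Lemma \ref{lem:reduce} we may assume that
\[
 f=(f_T,f_1,f_2)\colon M\to T\times N_1\times N_2
\]
and $\mathbf d=\pm\deg_E(f)$, where $E$ now denotes the pulled back bundle. We have $q_f=q_{f_1}+q_{f_2}$. Write $N_2=X\times C$, where $X$ is a product of manifolds diffeomorphic to spheres, and $C$ is a product of K\"ahler manifolds biholomorphic to complex projective spaces. Let $f_X$ and $f_C$ be the corresponding components of $f_2$.

The bundle $\varpi^*f_1^*TN_1$ is canonically $P\times\fp$, the torus is parallelized, and $X$ is spin. So the spin structure of $f$ induces a spin structure on $\varpi^*(TM\oplus f_C^*TC)$. Over the preimage of a ball $O\subset M$, this structure differs from the pullback of a spin structure over $O$ by a flat Euclidean line bundle. This provides the line bundle $\ell$ in the definition of admissibility.

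The regular points of $\nu$ form a non-empty open set. If $y_1$ is such a point, then $\nu^{-1}(\nu(y_1))=\{y_1\}$, because the fibers of the Gauss map of a convex hypersurface are convex. Choose a regular value $(y_T,y_1,y_X,y_C)$ of $f$ with $y_1$ regular for $\nu$, such that $(y_T,y_1,y_X)$ is a regular value of $(f_T,f_1,f_X)$. Choose $y\in G$ over $\nu(y_1)$. Then $(y_T,y,y_X,y_C)$ is a regular value of $(F,f_2\varpi)$, and $\varpi$ maps its preimage diffeomorphically onto the corresponding fiber of $f$. Along this preimage the trivialization of $\varpi^*f_1^*TN_1$ is constant, and $d\hat f$ sends the fundamental fields to constant vectors in $T_yG$. So the induced spin structures agree. The same holds with the factor $C$ omitted.

\medskip\noindent\textbf{Proof of (b).}
Let $K_C$ be the canonical bundle of $C$. The canonical spin$^c$ structure of $C$ and the spin structure above give a spin$^c$ structure on $\varpi^*TM$. We normalize it so that its spinor bundle is locally the ordinary one twisted by the pullback of $K_C^{-1/2}$. Let $\Sb$ be this spinor bundle twisted by $\varpi^*E$, and put
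\[
 x=(F,f_2\varpi)_*[\Sb^+]\in\K_*(H\times N_2;\A).
\]
Consider the exterior products $W\to N_2$ of the following bundles. On a sphere take the trivial line bundle or a half-spinor bundle. On $\CP^m$ take $\mathcal O(-a)$ with $0\le a\le m$, with the connection it inherits as a root of a power of the canonical bundle $K$. These products span $\K^0(N_2)$, which contains $\pt_{N_2}$.

On $\CP^m$ the total local twist is $K^{s}$ with $s=-\frac12+\frac a{m+1}\in[-\frac12,\frac12]$. Its curvature is $2s$ times that of $K^{1/2}$, which is locally a parallel subbundle of the spinor bundle. Applying Lemma \ref{lem:est}(i) to each factor shows that $\Sb\otimes\varpi^*f_2^*W$ is $q_{f_2}$-admissible.

Theorem \ref{thm:van} therefore gives $\langle\pt_H\times[W],x\rangle=0$ for all these $W$. Hence $\langle\pt_{H\times N_2},x\rangle=0$. By (K2), this is the complex index of the fiber of $f$ with coefficients in $E$. Here we use that $f_C$ is constant on the fiber, so that its spin$^c$ structure is the one induced by its spin structure. This proves (b).

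\medskip\noindent\textbf{Proof of (c).}
Now every factor $\CP^m$ of $C$ has $m$ even, so $\chi(C)$ is odd. Let $\Sb$ be the Clifford linear spinor bundle of $\varpi^*(TM\oplus f_C^*TC)$, formed as in (K3) and twisted by $\varpi^*E$. Put
\[
 x=(F,f_X\varpi)_*[\Sb^+]\in\KO_*(H\times X;\A).
\]
On each factor of $X$ take either the real or quaternionic spinor bundle from (K4), or the trivial bundle of the same rank. Let $W\to X$ be the exterior product of these bundles. It is a bundle of modules over a tensor product of copies of $\R$ and $\mathbb H$, which we include in the coefficient algebra.

By Lemma \ref{lem:est}(i), the bundle $\Sb\otimes\varpi^*f_X^*W$ is $q_{f_2}$-admissible. So Theorem \ref{thm:van} gives $\langle\pt_H\times[W],x\rangle=0$. By (K4), the alternating sum of the classes $[W]$ is $\pm\eta^j\pt_X$, up to Bott periodicity. Hence
\[
 \eta^j\langle\pt_{H\times X},x\rangle=0.
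\]
Let $Z$ be the fiber of $(f_T,f_1,f_X)$ over $(y_T,y_1,y_X)$. By (K2), the pairing above is, up to sign, the index of $SZ\gr f_C^*SC\gr E$ over $Z$. The spin map $f_C|_Z\colon Z\to C$ has the same fiber as $f$, so by (K3) this index is $\pm\chi(C)\,\mathbf d$. Thus $\chi(C)\eta^j\mathbf d=0$.

We also have $2\eta^j\mathbf d=0$. For $j\ge1$ this follows from $2\eta=0$, and for $j=0$ it follows from (b). Since $\chi(C)$ is odd, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Let $\phi\colon\widetilde M\to N_0$ be the $N_0$-component of the lift of $f$. It is area non-increasing, and $\tau_f$ lifts to $\tau_\phi$. At a given point, let $\mu_1\ge\mu_2\ge\dots$ be the singular values of $d\phi$. Let $\kappa_{ij}\geq 0$ be the sectional curvatures of $N_0$ in a corresponding orthonormal basis. Then
\begin{equation}\label{eq:tau}
 \tau_\phi=\sum_{i\ne j}\mu_i^2\mu_j^2\kappa_{ij}\le\sum_{i\neq j}\kappa_{ij}=\scal_{N_0}\circ\,\phi.
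\end{equation}
Assume $\scal_M\ge\scal_N\circ f$. Then the potential $\scal_M-q_f$ is non-negative. If it were not identically zero, $\lambda(g,f)$ would be positive, contrary to Theorem \ref{ThmC}. Hence
\[
 \scal_M=\scal_N\circ f=\tau_f,\qquad\lambda(g,f)=0.
\]
This proves the first assertion.

Now impose the additional hypothesis. Equality in \eqref{eq:tau} means that $\mu_i\mu_j=1$ whenever $\kappa_{ij}>0$. Suppose $\mu_1>1$. Then $\mu_i\mu_j\le\mu_1^{-2}<1$ for $i,j\ge2$, so $\kappa_{ij}=0$ for these indices and $\scal_{N_0}=2\Ric_{11}$. Under either version of the hypothesis we therefore have $\mu_1\le1$. Since $\Ric_{N_0}>0$, for every $i$ there is a $j$ with $\kappa_{ij}>0$. So all $\mu_i$ equal one, and $\phi$ is a Riemannian submersion.

Let $b$ be a symmetric $2$-tensor on $M$. By Theorem \ref{ThmC}, the function $s\mapsto\lambda(g+sb,f)$ has a maximum at $s=0$. The lowest eigenvalue is simple, and at $s=0$ its eigenfunction is constant. So its derivative at $s=0$ is the average of the derivative of the potential. Since $\phi$ is a Riemannian submersion, the derivative of $\tau_f$ is $-2\langle\phi^*\Ric_{N_0},b\rangle$. Here $\phi^*\Ric_{N_0}$ is viewed as the tensor $f^*\Ric_N$ on $M$. The derivative of the scalar curvature is $-\langle\Ric_M,b\rangle$ plus a divergence. Therefore
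\[
 \int_M\langle\phi^*\Ric_{N_0}-\Ric_M,b\rangle=0
\]
for every $b$, that is, $\Ric_{\widetilde M}=\phi^*\Ric_{N_0}$.

Take the divergence of this identity. For a tangent vector $v$, the contracted Bianchi identities give
\[
 \tfrac12d\scal_{\widetilde M}(v)=\tfrac12d\scal_{N_0}(\phi_*v)+\Ric_{N_0}(\tr\nabla d\phi,\phi_*v)
 +\sum_i\Ric_{N_0}\bigl(\phi_*e_i,\nabla d\phi(v,e_i)\bigr).
\]
The last sum is $\frac12\langle\Ric_{N_0},\nabla_v(d\phi\,d\phi^*)\rangle$, which vanishes because $d\phi\,d\phi^*=\mathrm{id}$. The two scalar curvature terms cancel. As $\Ric_{N_0}>0$ and $d\phi$ is surjective, $\phi$ is harmonic.

The function $|d\phi|^2$ is constant. The Bochner formula for harmonic maps \cite{ES64} now yields
\[
 0=|\nabla d\phi|^2+\langle\Ric_{\widetilde M},\phi^*g_{N_0}\rangle-\tau_\phi=|\nabla d\phi|^2.
\]
So $\ker d\phi$ is parallel, and $\widetilde M$ splits by de Rham's theorem. The map $\phi$ is constant along the factor tangent to $\ker d\phi$, and this factor is Ricci flat. On the other factor, $\phi$ is a local isometry between complete simply connected manifolds, hence an isometry.
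\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
The implication (iii)$\Rightarrow$(ii) is Stolz's theorem \cite{Sto92}. A product metric shows that (ii) implies (i). Finally, $\mathrm{pr}_1$ is a spin map, and the trivial representation of the fundamental group sends $\hideg(\mathrm{pr}_1)$ to the Hitchin invariant of $F$, up to sign. If this invariant is non-zero, (T1) holds and Theorem \ref{ThmA} excludes (i).
\end{proof}

\begin{ex}[exotic spheres]
Let $\Sigma$ be an exotic sphere of dimension $1$ or $2$ modulo $8$ with non-zero Hitchin invariant \cite{Hit74}. The higher degree of $\mathrm{pr}_1\colon N\times\Sigma\to N$ is non-zero. For simply connected $N$ it has order two and vanishes in complex K-theory. Theorem \ref{ThmA} applies if $N$ is a round sphere of any dimension, any compact symmetric space, or $S^{4i}$ with an arbitrary metric of non-negative curvature operator. Condition \eqref{eq:tony} fails whenever $\chi(N)$ is even.
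\end{ex}

\begin{ex}[fiber bundles]
Let $f\colon M\to N$ be a fiber bundle with closed connected spin total space and fiber $F$, over a $2$-connected base. Then $\pi_1(F)\cong\pi_1(M)$, so $\hideg(f)$ is the Rosenberg index $\alpha(F)$. Let $N$ be a quaternionic Grassmannian, the Cayley plane, a round sphere of dimension at least three, or a simply connected compact Lie group with a bi-invariant metric. Theorem \ref{ThmA} then applies as soon as $\alpha(F)\neq0$. For the bases of non-zero Euler characteristic, this replaces the condition $\chi(N)\cdot\alpha(F)\ne0$ of \cite[Corollary 5.13]{Ton24}.
\end{ex}

\end{document}
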